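\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\usepackage[margin=1.05in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
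\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Formal affine Hecke algebras and the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formal affine Hecke algebras attached to a root datum and to two formal group laws over a ring $R$ are known to be isomorphic when $R$ contains $\Q$. We show that it is enough to invert the primes up to the Coxeter number $h$. In particular, the completed affine Hecke algebra and its completed degenerate version are isomorphic over $\Z[1/h!]$. The bound is optimal: over an algebraically closed field of characteristic $0<p\le h$, the algebra together with its commutative subalgebra determines the formal group law up to isomorphism. In simply laced type we prove this without using the commutative subalgebra, with the possible exception of $p=h-1$ in types $D$ and $E$.
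\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the representation theory of affine Hecke algebras is carried out by passing to their degenerate, or graded, versions. This passage rests on a theorem of Lusztig \cite[Thm.~9.3]{Lus89}, which identifies completions of the two algebras by means of the exponential map. Geometrically, the two algebras are the equivariant $K$-theory and the equivariant homology of the Steinberg variety, and the identification is a Chern character. In either description every prime occurs in a denominator.

Two earlier results are the starting point of this paper. Hoffnung, Malag\'on-L\'opez, Savage and Zainoulline \cite{HMSZ} attached a \emph{formal affine Hecke algebra} to every formal group law (FGL), the two classical algebras corresponding to the multiplicative and additive laws. Under a hypothesis on the laws, they proved that these algebras become isomorphic after one tensors with $\Q$ and inverts the deformation parameter \cite[Thm.~9.7]{HMSZ}. Their structure was studied further in \cite{Zho15}. Zhao and Zhong \cite{ZZ17} then adjusted the definition, realized the resulting algebra $\bH_F$ by convolution on the Steinberg variety, and obtained the isomorphism for all FGLs over a $\Q$-algebra, without inverting the parameter. To our knowledge this is the strongest isomorphism theorem for these algebras so far. (The type $A$ isomorphisms of \cite{BK09,Rou08} hold in any characteristic, but there the parameter is a fixed element of a field and not a formal variable.)

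We determine which denominators are needed. Let $h$ be the Coxeter number, and let $S_F\subseteq\bH_F$ be the formal group algebra. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{If $h!$ is invertible in $R$, then for any two FGLs $F$ and $F'$ over $R$ there is an isomorphism $\bH_F\cong\bH_{F'}$ that fixes the parameter and maps $S_F$ onto $S_{F'}$.}
\end{quote}
This holds for every reduced root datum, and also for the algebras of \cite[Thm.~9.7]{HMSZ}. The laws $F$ and $F'$ need not be isomorphic. For instance, in characteristic $p>h$ the algebra does not depend on the height of the law.

No prime can be dropped from $h!$. For an irreducible root system with its weight lattice, over an algebraically closed field of characteristic $p>0$, the number of isomorphism classes is as follows (Theorems~\ref{thm:main}, \ref{thm:pairs} and~\ref{thm:abstract}).

\medskip
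\begin{center}
\begin{tabular}{lll}
 & $p>h$ & $p\le h$\\
\cmidrule(rl){2-2}\cmidrule(rl){3-3}
Pairs $(\bH_F,S_F)$, all types & one & one for each height\\
Algebras $\bH_F$, type $A$ & one & one for each height\\
Algebras $\bH_F$, types $D$, $E$ & one & one for each height, if $p\ne h-1$
\end{tabular}
\end{center}
\medskip

\noindent In the last two rows, isomorphisms are only required to preserve the ring of power series in the parameter. We do not know whether such isomorphisms can exist between laws of different heights in the remaining cases, namely $p=h-1$ in types $D$ and $E$, and $p\le h$ in the non-simply laced types.

The main theorem is based on the observation that the algebra sees only the Weyl group action and two divisors for each root, as in the residue construction of Ginzburg, Kapranov and Vasserot \cite{GKV97}. One therefore needs much less than a logarithm of $F$. An equivariant change of coordinates that makes these divisors linear is enough, and finding one is a linear problem about invariant vector fields. We solve it in simply laced type and reach the other types by folding. The method comes from K.~Saito's theory of the primitive derivation \cite{Sai93}, as used by Terao \cite{Ter02} and Yoshinaga \cite{Yos02}. Over $\C$, our Proposition~\ref{prop:surj} is closely related to the description of the normalized discriminant in \cite{GMS12}. The new point there is the control of the primes.

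The plan of the paper is as follows. Section~\ref{sec:def} recalls the algebras, and Section~\ref{sec:vf} treats invariant vector fields. In Section~\ref{sec:log} we construct our substitute for the logarithm, and in Section~\ref{sec:iso} we deduce the isomorphism theorem. Sections~\ref{sec:pairs} and~\ref{sec:abstract} contain the converse results.

\section{Formal affine Hecke algebras}\label{sec:def}

In this section we fix notation and compare the two definitions in the literature.

Let $F$ be a one-dimensional commutative FGL over a commutative ring $R$, and let $F_A$ be the additive law. Fix a reduced root datum with lattice $\Lambda$, roots $\Phi\ne\emptyset$, simple roots $\alpha_i$ ($i\in I$), root lattice $Q$ and Weyl group $W$. Let $h$ be the largest Coxeter number of an irreducible component of $\Phi$. The degrees of $W$ are at most $h$, so $|W|$ is invertible in $\Z[1/h!]$.

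Let $\Gamma=\Z\gamma$, with trivial $W$-action, and let $S=S_F=R\ps{\Gamma\oplus\Lambda}_F$ be the formal group algebra of \cite[\S2]{CPZ13}. It contains elements $x_\lambda$, $\lambda\in\Gamma\oplus\Lambda$, with $x_{\lambda+\nu}=x_\lambda+_Fx_\nu$. It is the ring of power series in the $x_\lambda$ for $\lambda$ in any basis. We write $t=x_\gamma$ and $x_{\pm i}=x_{\pm\alpha_i}$, and we denote the augmentation ideal by $\cI$. Then $\operatorname{gr}_\cI S=R[t]\otimes\Sym(\Lambda)$. The element $x_{\lambda-\nu}$ is a unit multiple of $x_\lambda-x_\nu$, and $f-s_\alpha f$ is divisible by $x_\alpha$ for all $f\in S$ and $\alpha\in\Phi$ \cite[Cor.~3.4]{CPZ13}.

We always assume that the $x_\alpha$, $\alpha\in\Phi$, are not zero divisors. This is automatic if $2$ is invertible, since a root is primitive or twice a primitive vector.

\begin{defin}[Formal affine Hecke algebra]\label{def:H}
In the twisted group algebra $S[x_\alpha^{-1}\mid\alpha\in\Phi]\rtimes W$, let $\delta_w$ be the element corresponding to $w\in W$. Put $\Delta_\alpha=x_\alpha^{-1}(1-\delta_{s_\alpha})$, $\Delta_i=\Delta_{\alpha_i}$ and $\delta_i=\delta_{s_i}$. For $c\in tR\ps{t}$, let $\bH_F(c)$ be the subalgebra generated by $S$ and the elements
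\[
T_i=c\Delta_i+\delta_i=1+(c-x_i)\Delta_i,\qquad i\in I.
\]
We write $\bH_F=\bH_F(t)$. This is the algebra of \cite{ZZ17}.
\end{defin}

In the next lemma, $a_{11}$ is the coefficient of $uv$ in $F(u,v)$, and
\[
\kappa^F(u)=\tfrac1u+\tfrac1{-_Fu},\qquad \mu=\tfrac{-_Ft}{-t}.
\]
Its hypothesis on $F$ is that of \cite[Thm.~9.7]{HMSZ}.

\begin{lem}\label{lem:compare}
Suppose that $\kappa^F=0$ or that $a_{11}$ is invertible. Then the formal affine Hecke algebra of \cite[Def.~8.5]{HMSZ} equals $\bH_F(c)$ for some $c\in 2t+t^2R\ps{t}$.
\end{lem}

\begin{proof}
If $\kappa^F=0$, its generators are those of $\bH_F(2t)$. Otherwise it is generated by $S$ and the elements $\mu+g(t,x_i)\Delta_i$, where
\[
g(t,u)=\frac{\mu-\mu^{-1}}{\kappa^F(u)}-\mu u.
\]
Since $\kappa^F(0)=-a_{11}$ and $\mu=1-a_{11}t+\dotsb$, we have $g\equiv 2t-u$ modulo $(t,u)^2$. Hence $g(t,c)=0$ for a unique $c\in2t+t^2R\ps t$, and $g$ is a unit multiple of $c-u$.
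\end{proof}

\begin{lem}\label{lem:change}
Let $\varphi\colon S_{F'}\to S_F$ be a $W$-equivariant ring isomorphism. Suppose that, for all $\alpha\in\Phi$, the elements $\varphi(x_\alpha)$ and $\varphi(x_\alpha-c')$ are unit multiples of $x_\alpha$ and $x_\alpha-c$ respectively. Then $\varphi$ extends to an isomorphism $\bH_{F'}(c')\to\bH_F(c)$.
\end{lem}

\begin{proof}
The map $\varphi$ extends to the twisted group algebras by $\delta_w\mapsto\delta_w$. The extension sends $(c'-x_i)\Delta_i$ to a unit of $S_F$ times $(c-x_i)\Delta_i$.
\end{proof}

\begin{example}\label{eg:fgl-iso}
An isomorphism $f$ of FGLs gives a map $x_\lambda\mapsto f(x_\lambda)$, $\lambda\in\Gamma\oplus\Lambda$, as in the lemma. It therefore gives an isomorphism $\bH_{F'}\cong\bH_F$ that preserves the subalgebras $S$ and $R\ps t$.
\end{example}

\section{Invariant vector fields}\label{sec:vf}

In this section we prove the result in invariant theory on which the isomorphism theorem depends. We assume that $\Phi$ is irreducible and simply laced of rank $n$, with degrees $d_1\le\dots\le d_{n-1}<d_n=h$. Let $\theta$ be the highest root and $W_\theta$ its stabilizer. For a $\Z[1/h!]$-algebra $R$, put
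\[
\cP_R=R\otimes\Sym(Q),\qquad N_R=(\cP_R/\theta\cP_R)^{W_\theta}.
\]
Averaging shows that the invariants considered below commute with base change, and that their Hilbert series over a field are those of characteristic zero.

\begin{defin}[The map $\rho$]
An \emph{invariant vector field} is a $W$-equivariant additive map $\xi\colon Q\to\cP_R$. It has \emph{degree} $d$ if its values are homogeneous of degree $d$. The polynomial $\xi(\theta)$ is fixed by $W_\theta$ and negated by $s_\theta$, so it is divisible by $\theta$. We let $\rho(\xi)\in N_R$ be the class of $\xi(\theta)/\theta$.
\end{defin}

For the next three lemmas, let $k$ be an algebraically closed field of characteristic $p>h$, and let $V=\Hom(Q,k)$. By Chevalley's theorem, $\cP_k^W=k[f_1,\dots,f_n]$ with $f_i$ homogeneous of degree $d_i$. Put $B=k[f_1,\dots,f_{n-1}]$.

The determinant of the Cartan matrix is at most $h$, so the invariant form on $Q$ is nondegenerate over $k$. Let $\partial_\lambda$ be the derivation of $\cP_k$ with $\partial_\lambda(\nu)=(\lambda,\nu)$ for $\nu\in Q$. Then $\xi_i\colon\lambda\mapsto\partial_\lambda f_i$ is an invariant vector field of degree $d_i-1$.

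\begin{lem}\label{lem:cox}
There is a vector $v\in V$ with trivial stabilizer such that $f_i(v)=0$ for $i<n$.
\end{lem}

\begin{proof}
Let $w$ be a Coxeter element and $\zeta\in\C$ a primitive $h$-th root of unity. Over $\C$, the $\zeta$-eigenspace of $w$ is a line whose nonzero vectors have trivial stabilizer \cite[Ch.~V, \S6]{Bou81}. Localize $\Z[\zeta]$ at a prime above $p$, and embed the residue field in $k$. Over this local ring, choose an eigenvector $\tilde v$ whose reduction $v$ is nonzero.

The stabilizer $G$ of $v$ is normalized by $w$. Hence the average of $\tilde v$ over $G$ lies in the $\zeta$-eigenspace. It is fixed by $G$, and it is nonzero because it reduces to $v$. Thus $G=1$. Finally, $f_i(v)=\zeta^{d_i}f_i(v)$ and $\zeta$ has order $h$ in $k$, so $f_i(v)=0$ for $i<n$.
\end{proof}

In particular, $W$ acts faithfully on $V$. An orthogonal reflection is determined by the line of its root, so the positive roots are pairwise nonproportional over $k$.

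\begin{lem}\label{lem:free}
The $B$-module $N_k$ is free on homogeneous elements of degrees $d_1-2,\dots,d_n-2$.
\end{lem}

\begin{proof}
Since $v\ne0$, we have $f_n(v)\ne0$. A common zero of $f_1,\dots,f_{n-1}$ therefore has the same invariants as a multiple of $v$, and is conjugate to that multiple. So the only common zero on the hyperplane $\theta=0$ is the origin. It follows that the polynomial ring $\cP_k/\theta\cP_k$ is finite and free over $B$, and so is its direct summand $N_k$.

The group $W_\theta$ is the Weyl group of $\Phi\cap\theta^\perp$. Let $d'_1,\dots,d'_{n-1}$ be its degrees on the hyperplane. The degrees of a basis of $N_k$ have generating function
\[
\prod_{i<n}(1-z^{d_i})\Big/\prod_j(1-z^{d'_j}),
\]
which is given in the last column below.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
$\Phi$ & $d_i$ & $d'_j$ & generating function\\
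\midrule
$A_n$ & $2,3,\dots,n+1$ & $1,2,\dots,n-1$ & $\frac{1-z^n}{1-z}$\\
$D_n$ & $2,4,\dots,2n-2;\ n$ & $2;\ 2,4,\dots,2n-6;\ n-2$ & $\frac{(1+z^{n-2})(1-z^n)}{1-z^2}$\\
$E_6$ & $2,5,6,8,9,12$ & $2,3,4,5,6$ & $(1+z^4)(1+z^3+z^6)$\\
$E_7$ & $2,6,8,10,12,14,18$ & $2,4,6,6,8,10$ & $\frac{(1+z^6)(1-z^{14})}{1-z^4}$\\
$E_8$ & $2,8,12,14,18,20,24,30$ & $2,6,8,10,12,14,18$ & $(1+z^{10})\frac{1-z^{24}}{1-z^6}$\\
\bottomrule
\end{tabular}
\end{center}
In each row it equals $\sum_iz^{d_i-2}$.
\end{proof}

The first half of the next proof follows the contact order argument of \cite[\S\S3--4]{Yos02}.

\begin{lem}\label{lem:inj}
Let $d<h$, and let $b_i\in B$ be homogeneous of degree $d-d_i+1$. If $\xi=\sum_ib_i\xi_i$ satisfies $\rho(\xi)=0$, then all $b_i$ are zero.
\end{lem}

\begin{proof}
For $g\in\cP_k$, let $D(g)$ be the Jacobian determinant of $(f_1,\dots,f_{n-1},g)$. This is a $B$-linear derivation. We first show that $D(\xi(\lambda))=0$ for all $\lambda\in Q$.

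All roots are conjugate to $\theta$, so $\alpha^2$ divides $\xi(\alpha)$ for every root $\alpha$. Decomposing $\lambda$ along $\alpha$ and $\alpha^\perp$, we see that $\xi(\lambda)$ is the sum of an $s_\alpha$-invariant polynomial and a multiple of $\alpha^2$. Hence $\alpha$ divides $\partial_\alpha\xi(\lambda)$. It also divides each $\partial_\alpha f_i$. Computing the Jacobian in a basis of directions that contains $\partial_\alpha$, we find that $\alpha$ divides $D(\xi(\lambda))$. Thus $D(\xi(\lambda))$ is divisible by the product of the positive roots. Its degree is
\[
\sum_{i<n}(d_i-1)+d-1=|\Phi^+|+d-h<|\Phi^+|,
\]
so it vanishes. Taking $\lambda=\alpha_j$ gives
\begin{equation}\label{eq:system}
\sum_ib_i\,D(\partial_{\alpha_j}f_i)=0,\qquad j\in I.
\end{equation}

The quotient map $V\to V/W$ is \'etale at the point $v$ of Lemma~\ref{lem:cox}, so the matrix $(\partial_{\alpha_j}f_i(v))$ is invertible. By Euler's formula, the independent linear forms $df_1|_v,\dots,df_{n-1}|_v$ vanish on $v$. Hence the value of $D$ at $v$ is $\epsilon$ times the Euler vector field, for some $\epsilon\in k^\times$. Therefore
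\[
D(\partial_{\alpha_j}f_i)(v)=\epsilon\,(d_i-1)\,\partial_{\alpha_j}f_i(v).
\]
Since $0<d_i-1<p$, the matrix of the system \eqref{eq:system} has nonzero determinant.
\end{proof}

\begin{prop}\label{prop:surj}
For every $\Z[1/h!]$-algebra $R$, the map $\rho\colon\Hom_W(Q,\cP_R)\to N_R$ is surjective.
\end{prop}

\begin{proof}
Over $\Z[1/h!]$, each graded piece of the cokernel is finitely generated, and its formation commutes with base change. So it suffices to treat the fields $k$ above. By Lemmas~\ref{lem:free} and~\ref{lem:inj} and a comparison of dimensions, the image of $\rho$ contains all elements of $N_k$ of degree at most $h-2$. These generate $N_k$ over $B$, and $\rho$ is $B$-linear.
\end{proof}

\section{Root logarithms}\label{sec:log}

We return to an arbitrary root datum, and introduce the object that replaces the logarithm of $F$.

\begin{defin}[Root logarithm]\label{def:log}
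A \emph{root logarithm} for $F$ is a $W$-equivariant map $L\colon\Lambda\to S_F$, additive for the ordinary addition of $S_F$, such that
\begin{enumerate}
\item $L(\lambda)\equiv x_\lambda\pmod{\cI^2}$ for all $\lambda\in\Lambda$, and
\item $L(\alpha)\equiv x_\alpha\pmod{x_\alpha(x_\alpha-t)}$ for all $\alpha\in\Phi$.
\end{enumerate}
\end{defin}

Since $\lambda\mapsto x_\lambda$ is additive modulo $\cI^2$, condition (1) follows from (2) when $\Lambda=Q$.

\begin{example}
If $R$ contains $\Q$, one can take $L(\lambda)=\frac{t}{\log_Ft}\log_Fx_\lambda$. In type $A_1$ with $\Lambda=\Z\alpha$, it is enough to invert $2$, since one can take
\[
L(\alpha)=\frac{t}{t-(-_Ft)}\,(x_\alpha-x_{-\alpha}).
\]
\end{example}

\begin{theo}\label{thm:log}
If $h!$ is invertible in $R$, then every FGL over $R$ has a root logarithm.
\end{theo}

\begin{proof}
\emph{Step 1: $\Phi$ is irreducible and simply laced, and $\Lambda=Q$.}
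The elements $t$ and $x_\theta$ belong to a system of coordinates on $S$. Hence $\bar S=S/(x_\theta-t)$ is complete, with associated graded ring $\cP_R[t]/(\theta-t)$. For an equivariant additive map $L\colon Q\to S$, the element $2L(\theta)=L(\theta)-s_\theta L(\theta)$ is divisible by $x_\theta$. Taking the class of $L(\theta)/x_\theta$ defines a map
\[
\rho_F\colon\Hom_W(Q,S)\to\bar S^{W_\theta}.
\]
Since $W$ is transitive on $\Phi$, any $L$ with $\rho_F(L)=1$ is a root logarithm. We show that $\rho_F$ is surjective.

The same recipe defines a graded $R[t]$-linear map
\[
\bar\rho\colon\Hom_W(Q,\cP_R[t])\to\big(\cP_R[t]/(\theta-t)\big)^{W_\theta}.
\]
Modulo $t$ this is $\rho$. By Proposition~\ref{prop:surj} and induction on the degree, $\bar\rho$ is surjective.

Now let $y\in\bar S^{W_\theta}$ have order $d$. Its leading form is $\bar\rho(\xi)$ for some $\xi$ of degree $d+1$. Lift $\xi$ on a basis of $Q$ and average over $W$. This gives an equivariant map $L\colon Q\to\cI^{d+1}$ such that $y-\rho_F(L)$ has order greater than $d$. We repeat this with $y-\rho_F(L)$ and sum the resulting convergent series to obtain a preimage of $y$.

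\emph{Step 2: $\Phi$ is irreducible and not simply laced, and $\Lambda=Q$.}
We use the foldings
\[
(\tilde\Phi,\Phi)=(A_{2n-1},C_n),\quad(D_{n+1},B_n),\quad(E_6,F_4),\quad(D_4,G_2)
\]
(see \cite[Ch.~13]{Car72}). In each case $\tilde\Phi$ and $\Phi$ have the same Coxeter number. There is a diagram automorphism $\sigma$ of $\tilde\Phi$, of order $2$ or $3$, such that $Q=\tilde Q/(1-\sigma)\tilde Q$. The projection maps $\tilde\Phi$ onto $\Phi$, and $W$ is the centralizer of $\sigma$ in $\tilde W$.

By Step 1 there is a root logarithm $\tilde L\colon\tilde Q\to\tilde S$. Its conjugates under $\sigma$ are root logarithms too, and so is their average. We may thus assume that $\tilde L$ commutes with $\sigma$. The projection induces a homomorphism $\tilde S\to S$ that is $W$-equivariant and $\sigma$-invariant. Its composite with $\tilde L$ therefore factors through a $W$-equivariant map $L\colon Q\to S$. Condition (2) for $L$ is the image of condition (2) for $\tilde L$.

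\emph{Step 3: the general case.}
Let $Q_j$ be the root lattices of the irreducible components. Define $L$ on $Q_j$ by composing a root logarithm for $Q_j$ with $R\ps{\Gamma\oplus Q_j}_F\to S$. On a basis of $\Lambda^W$, put $L(\lambda)=x_\lambda$. The sublattice $\Lambda^W\oplus\bigoplus_jQ_j$ contains $|W|\Lambda$, so $L$ extends uniquely to $\Lambda$. The extension is equivariant and satisfies (1) and (2).
\end{proof}

\section{Large primes: the isomorphism theorem and examples}\label{sec:iso}

We now prove the main result and specialize it to the algebras studied earlier.

\begin{theo}\label{thm:main}
Suppose that $h!$ is invertible in $R$. Let $F$ and $F'$ be FGLs over $R$, and let $c$ and $c'$ be generators of the ideal $tR\ps t$. Then there is an isomorphism of $R\ps t$-algebras
\[
\bH_{F'}(c')\cong\bH_F(c)
\]
that maps $S_{F'}$ onto $S_F$. In particular, $\bH_{F'}\cong\bH_F$.
\end{theo}

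\begin{proof}
We may assume that $F'=F_A$ and $c'=t$. Take a root logarithm for $F$ and substitute $c$ for $t$ in its values. This gives an equivariant additive map $L_c\colon\Lambda\to S_F$ with $L_c(\lambda)\equiv x_\lambda$ modulo $\cI^2$ and
\[
L_c(\alpha)=x_\alpha+x_\alpha(x_\alpha-c)g_\alpha,\qquad g_\alpha\in S_F.
\]
Let $\varphi\colon S_{F_A}\to S_F$ be the continuous $R\ps t$-algebra homomorphism with $\varphi(x_\lambda)=\frac tcL_c(\lambda)$ for $\lambda\in\Lambda$. It is $W$-equivariant. It is bijective on $\cI/\cI^2$, hence bijective. Moreover,
\[
\varphi(x_\alpha)=\tfrac tc\big(1+(x_\alpha-c)g_\alpha\big)\,x_\alpha,\qquad
\varphi(x_\alpha-t)=\tfrac tc\,(1+x_\alpha g_\alpha)\,(x_\alpha-c).
\]
So Lemma~\ref{lem:change} applies.
\end{proof}

Lemma~\ref{lem:compare} now gives the following form of \cite[Thm.~9.7]{HMSZ}, in which $\Q$ is replaced by $\Z[1/h!]$ and $x_\gamma$ is not inverted.

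\begin{cor}
Suppose that $h!$ is invertible in $R$, and that $F$ and $F'$ each satisfy the hypothesis of Lemma~\ref{lem:compare}. Then the algebras attached to $F$ and $F'$ in \cite[Def.~8.5]{HMSZ} are isomorphic over $R\ps{x_\gamma}$.
\end{cor}

\begin{example}[The classical algebras]
Let $F_M(u,v)=u+v-uv$, and write $x_\lambda=1-e^{-\lambda}$ and $q=1-t$. The elements $-T_i$ are Demazure--Lusztig operators, and $\bH_{F_M}$ is the affine Hecke algebra completed at $q=1$, $e^\lambda=1$. Likewise, $\bH_{F_A}$ is the degenerate affine Hecke algebra with parameter $t$, completed at the origin (see \cite[Prop.~9.3]{HMSZ} and \cite{ZZ17}). By Theorem~\ref{thm:main}, these completions are isomorphic over $\Z[1/h!]$.

The isomorphism is $R\ps t$-linear, so it can be specialized. Let $\ell>h$ be a prime and $q_0\in1+\ell\Z_\ell$. Take $R=\Z_\ell$ and set $t=1-q_0$. Then the affine Hecke algebra over $\Z_\ell$ with parameter $q_0$ and the degenerate affine Hecke algebra with parameter $1-q_0$ have isomorphic completions at the trivial central character modulo $\ell$.
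\end{example}

\section{Small primes: the algebra and its commutative subalgebra}\label{sec:pairs}

In this section we show that the hypothesis of Theorem~\ref{thm:main} cannot be weakened. From now on, $R=k$ is an algebraically closed field of characteristic $p>0$, the system $\Phi$ is irreducible of rank $n$, and $\Lambda$ is the weight lattice. Put $M=\Gamma\oplus\Lambda$.

For a nonzero integer $m$, let $m_p$ be the largest power of $p$ dividing $m$. By Lazard's theorem, FGLs over $k$ are classified by their height, and $F_A$ has infinite height \cite[Ch.~III]{Fro68}. If $F$ has finite height $a$, then $m\cdot_Fu$ is a unit multiple of $u^{m_p^a}$. Our standing assumption $x_\alpha\ne0$ excludes only infinite height with $p=2$ in type $C_n$, $n\ge1$.

\begin{lem}\label{lem:subgroup}
Suppose that $F$ has finite height $a$. Let $E$ be a subgroup of $M$ and let $\mathfrak a_E=(x_\lambda\mid\lambda\in E)$. The radical of $\mathfrak a_E$ is a prime ideal whose height is the rank of $E$, and it contains $x_\lambda$ if and only if $\lambda\in\Q E$. If $E$ has finite index, then $\dim_kS/\mathfrak a_E=[M:E]_p^a$.
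\end{lem}

\begin{proof}
In the coordinates $u_j$ given by a basis of $M$ adapted to $E$, the ideal is generated by the elements $m_j\cdot_Fu_j$, where the $m_j$ are the elementary divisors. The assertions follow from the form of these series.
\end{proof}

The \emph{inertia group} of a prime $\fP$ of $S$ consists of the $w\in W$ that act trivially on $S/\fP$. It contains $s_\alpha$ whenever $x_\alpha\in\fP$. Consider the following condition.
\begin{enumerate}
\item[$(*)$] The group $W$ acts faithfully on $S$, and the prime ideals $(x_\alpha-t)$, $\alpha\in\Phi$, are distinct. A prime of height one contains $x_\alpha$ for at most one positive root $\alpha$. Its inertia group is $\{1,s_\alpha\}$ if it contains $x_\alpha$, and is trivial if it contains no $x_\alpha$.
\end{enumerate}

\begin{lem}\label{lem:star}
Condition $(*)$ holds if $F$ has finite height. It also holds if $F=F_A$, $\Phi$ is simply laced and $p\nmid2[\Lambda:Q]$.
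\end{lem}

\begin{proof}
Let $w\ne1$ lie in the inertia group of a prime $\fP$ of height one. Then $x_{w\lambda-\lambda}\in\fP$ for all $\lambda$. In the case of finite height, Lemma~\ref{lem:subgroup} shows that $w-1$ has rank one. So $w=s_\alpha$ for a root $\alpha$, and $x_\alpha\in\fP$. The other assertions follow directly from that lemma.

In the second case, $W$ acts faithfully on $\Lambda/p\Lambda$ by Minkowski's lemma, and it preserves a nondegenerate symmetric form. The map $w-1$ has rank one modulo $p$. An isometry with this property in odd characteristic is an orthogonal reflection. Hence $w$ is an involution whose $(-1)$-eigenspace has rank one, and again $w=s_\alpha$ with $x_\alpha\in\fP$. Faithfulness also shows that the positive roots are pairwise nonproportional modulo $p$, which gives the other assertions.
\end{proof}

Suppose that $W$ acts faithfully on $S$. Then $S$ is finite over the normal noetherian ring $Z=S^W$. The algebra $\bH_F$ acts on $S$, and is a $Z$-order in
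\[
\Frac(S)\rtimes W=\End_{\Frac Z}(\Frac S)
\]
contained in $\End_Z(S)$. It follows that $Z$ is the center of $\bH_F$ and that $S$ is its own centralizer. Put
\[
\pi=\prod_{\alpha\in\Phi}(x_\alpha-t)\in Z,\qquad b=\prod_{\alpha\in\Phi^+}(x_\alpha-t).
\]
The element $b/(x_i-t)$ is fixed by $s_i$. Therefore
\begin{equation}\label{eq:b}
(T_i-1)(bf)=-b\,\Delta_i\big((x_i-t)f\big),\qquad f\in S,
\end{equation}
and $bS$ is an $\bH_F$-submodule of $S$.

\begin{lem}\label{lem:azumaya}
Suppose that $W$ acts faithfully on $S$, and let $\fp$ be a prime of height one in $Z$.
\begin{enumerate}
\item If $\pi\notin\fp$ and the primes above $\fp$ have trivial inertia group, then $(\bH_F)_\fp$ is an Azumaya algebra.
\item If $(*)$ holds, then $(\bH_F)_\fp$ is an Azumaya algebra if and only if $\pi\notin\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
An Azumaya order over a discrete valuation ring is maximal. So $(\bH_F)_\fp$ is Azumaya if and only if it equals $\End_{Z_\fp}(S_\fp)$.

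Suppose that $\pi\notin\fp$. Then $(\bH_F)_\fp$ contains the $\Delta_i$, hence all $\delta_w$ and all $\Delta_\alpha$. Extend scalars to the strict henselization $Z'$ of $Z_\fp$. The ring $S\otimes_ZZ'$ is a product of local rings. These are permuted transitively by $W$, and their stabilizers are the inertia groups. Using the idempotents and the $\delta_w$, it suffices to obtain all $Z'$-endomorphisms of one factor $S'$. If the inertia group is trivial, then $S'=Z'$, which proves (1).

If the inertia group is $\{1,s_\alpha\}$, choose $\omega\in\Lambda$ with $\langle\alpha^\vee,\omega\rangle=1$. Then $u=\Delta_\alpha(x_\omega)$ is a unit. The operator $u^{-1}\Delta_\alpha$ takes $s_\alpha$-invariant values, kills $1$, and sends $x_\omega$ to $1$. Thus $S'=Z'\oplus Z'x_\omega$, and $\End_{Z'}(S')=S'+S'\Delta_\alpha$.

Finally, suppose that $(*)$ holds and $\pi\in\fp$. The primes above $\fp$ are the ideals $(x_\alpha-t)$ for $\alpha$ in one $W$-orbit, and only those with $\alpha>0$ contain $b$. So the submodule $bS_\fp$ is not $W$-stable. Since $W$ acts by $Z_\fp$-endomorphisms, $(\bH_F)_\fp\ne\End_{Z_\fp}(S_\fp)$.
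\end{proof}

\begin{theo}\label{thm:pairs}
Suppose that $p\le h$. There is a $k$-algebra isomorphism $\bH_F\to\bH_{F'}$ mapping $S_F$ onto $S_{F'}$ if and only if $F$ and $F'$ are isomorphic.
\end{theo}

\begin{proof}
One direction is Example~\ref{eg:fgl-iso}. For the other, let $\mathcal E_F$ be the set of primes of height one in $S_F$ lying above a prime of the center at which $\bH_F$ is not Azumaya. Consider the sums of members of $\mathcal E_F$ that have finite codimension over $k$, and let $e_F$ be the largest such codimension. This number is an invariant of the pair $(\bH_F,S_F)$.

Suppose that $F$ has finite height $a$. By Lemmas~\ref{lem:star} and~\ref{lem:azumaya}, $\mathcal E_F$ consists of the ideals $(x_{\alpha-\gamma})$, $\alpha\in\Phi$. By Lemma~\ref{lem:subgroup}, $e_F=m^a$. Here $m$ is the maximum of $[M:E]_p$ over the subgroups $E$ of finite index generated by elements $\alpha-\gamma$, so it does not depend on $F$.

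Since $p\le h$, there is a root $\beta$ of height $p-1$. The elements $\alpha_i-\gamma$, $i\in I$, and $-\beta-\gamma$ generate a subgroup of index $p$ in $\Gamma\oplus Q$. Hence $m\ge p$, and $e_F$ determines $a$.

It remains to exclude an isomorphism of pairs when $F$ has finite height and $F'=F_A$. If there is one, then $S_{F_A}$ is its own centralizer in $\bH_{F_A}$. The latter contains $(x_i-t)\delta_i=x_iT_i-t$, hence a nonzero multiple of every $\delta_w$. So $W$ acts faithfully on $S_{F_A}$. By Lemma~\ref{lem:azumaya}(1), each member of $\mathcal E_{F_A}$ contains some $x_\alpha-t$ or some nonzero $x_{w\lambda}-x_\lambda$. These elements are linear forms. Thus every member is generated by a linear form, and $e_{F_A}=1$. This contradicts $e_F\ge p$.
\end{proof}

\section{Small primes: arbitrary isomorphisms}\label{sec:abstract}

In this last section we remove the condition on the commutative subalgebra. We keep the notation of Section~\ref{sec:pairs} and assume that $\Phi$ is simply laced. Put $\cO=k\ps t$ and $K=k((t))$. A \emph{character} of $\bH_F$ is an $\cO$-algebra homomorphism $\bH_F\to\bar K$. Let $\fQ^\pm$ be the radical of the ideal $(x_{\pm i}-t\mid i\in I)$. The longest element of $W$ exchanges $\fQ^+$ and $\fQ^-$, so they contract to the same ideal $\fq$ of $S^W$.

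\begin{lem}\label{lem:char}
Every character of $\bH_F$ vanishes on $\fQ^+$ or on $\fQ^-$. If $F$ has finite height, there are exactly two characters. If $F=F_A$ and $p\mid2[\Lambda:Q]$, the number of characters is not two.
\end{lem}

\begin{proof}
Let $\chi$ be a character. We have $T_if-s_i(f)T_i=t\Delta_i(f)$ for $f\in S$. Take $f=x_\omega$ with $\langle\alpha_i^\vee,\omega\rangle=1$, so that $\Delta_i(f)$ is a unit. This gives
\[
\chi(x_i)\chi(T_i)=t.
\]
In particular, $\chi$ is determined by its restriction to $S$. Since $(x_iT_i-t)^2=(x_i-t)(x_{-i}-t)$, we have $\chi(x_i)=t$ or $\chi(x_{-i})=t$ for each $i$.

For adjacent $i$ and $j$, the expansion in the proof of \cite[Prop.~8.10]{HMSZ}, with $\mu=1$ and $\chi_\alpha=t/x_\alpha$ in the notation used there, gives
\[
T_jT_iT_j-T_iT_jT_i=t^2\kappa_{i,j}(T_i-1)-t^2\kappa_{j,i}(T_j-1).
\]
Here $\kappa_{i,j}$ and $\kappa_{j,i}$ lie in $S$ by \cite[Lem.~6.7]{HMSZ}. Suppose that $\chi(x_i)=t$ and $\chi(x_j)\ne t$. Then $\chi(T_i)=1$ and $\chi(T_j)=\chi(x_{-j}/x_j)\ne1$. The relation forces $\chi$ to vanish on the unit $x_{-j}/x_j+t^2\kappa_{j,i}$ of $S$, which is impossible. As the Dynkin diagram is connected, the first assertion follows.

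Conversely, each $T_i$ acts as $1$ on $S/\fQ^+$. By \eqref{eq:b}, which holds for every $F$, and the Leibniz rule, each $T_i$ acts on $bS/b\fQ^-$ as multiplication by an element of $S$. So the characters correspond to the $\cO$-algebra homomorphisms $S\to\bar K$ that vanish on $\fQ^+$ or $\fQ^-$.

If $F$ has finite height, then $\fQ^+\ne\fQ^-$ by Lemma~\ref{lem:subgroup}. Also $S/\fQ^\pm=k\ps u$ with $t=m\cdot_Fu$ for some $m\ne0$. The extension $k((u))/K$ is purely inseparable, so there are exactly two characters.

If $F=F_A$, the equations $x_i=t$ are linear. For $p=2$ we have $\fQ^+=\fQ^-$, so the number of characters is zero, one or infinite. For $p$ odd, $t$ times half the sum of the positive coroots is a solution. If moreover $p\mid[\Lambda:Q]$, the system is singular, and there are infinitely many solutions in $\Hom(\Lambda,kt)$.
\end{proof}

\begin{theo}\label{thm:abstract}
Suppose that $\Phi$ is simply laced and $p\le h$. In types $D$ and $E$, suppose also that $p\ne h-1$. There is a $k$-algebra isomorphism $\bH_F\to\bH_{F'}$ mapping $k\ps t$ onto itself if and only if $F$ and $F'$ are isomorphic.
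\end{theo}

\begin{proof}
By Example~\ref{eg:fgl-iso}, it suffices to show that such an isomorphism forces the heights to agree. We may assume that $F$ has finite height $a$, and that $F'$ has finite height or equals $F_A$. If $F'=F_A$, then $p\nmid2[\Lambda:Q]$ by Lemma~\ref{lem:char}. So $(*)$ holds for both laws.

The isomorphism preserves three objects. It preserves the center $Z$. It preserves the ideal $\pi Z$, which is prime and is the only prime of height one at which the algebra is not Azumaya (Lemma~\ref{lem:azumaya}). It also preserves $\fq$, which is the kernel of every character on $Z$. We recover the height from these data.

Consider first the law $F$, and write $\fQ=\fQ^+$. By Lemma~\ref{lem:subgroup}, $x_\alpha-t$ lies in $\fQ$ only for simple roots $\alpha$. Hence the stabilizer of $\fQ$ in $W$ is trivial, and the completions $\hat Z_\fq$ and $\hat S_\fQ$ coincide. In this regular local ring, $\pi$ is a unit times the product of the $n$ prime elements $x_i-t$.

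\emph{Case 1: $p\mid[\Lambda:Q]$.}
Both laws have finite height. The ring $S/(x_i-t\mid i\in I)$ is a complete intersection with a unique minimal prime. It is free over $\cO$ of rank
\[
\dim_kS/(t,x_i\mid i\in I)=[\Lambda:Q]_p^a.
\]
So the quotient of $\hat Z_\fq$ by all the prime factors of $\pi$ has dimension $[\Lambda:Q]_p^a$ over $K$. This determines $a$.

\emph{Case 2: $p\nmid[\Lambda:Q]$.}
Now $n\ge2$, $S=\cO\ps{x_1,\dots,x_n}$ and $Z/\fq=\cO$. Let $\Omega$ be the $n$-th exterior power of the module of continuous differentials of $Z$ over $\cO$. For either law, let $\mathrm{vol}$ be the exterior product of the invariant differentials in the variables $x_i$. The group $W$ fixes it up to sign. Hence
\[
\eta=\Big(\prod_{\alpha\in\Phi}x_\alpha\Big)\,\mathrm{vol}^{\otimes2}
\]
is a rational section of $\Omega^{\otimes2}$.

We claim that $\eta$ is a free generator at every prime of height one. This is clear where $S$ is \'etale over $Z$. By $(*)$ and conjugation, it remains to consider a prime $\fP$ containing some $x_i$. There the ring $S^{s_i}$ is \'etale over $Z$. Let $\omega_l$ be the fundamental weights, and let $j$ be adjacent to $i$. The weights $\omega_i$, $s_i\omega_i$ and $\omega_l$ ($l\ne i,j$) form a basis of $\Lambda$. So $S^{s_i}$ is the power series ring over $\cO$ in
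\[
x_{\omega_i}+x_{s_i\omega_i},\qquad x_{\omega_i}x_{s_i\omega_i},\qquad x_{\omega_l}\quad(l\ne i,j).
\]
Their Jacobian is a unit multiple of $x_i$, and $\prod_\alpha x_\alpha$ is a unit multiple of $x_i^2$ at $\fP$. This proves the claim. Since $Z$ is normal, the isomorphism preserves $\eta$ up to a unit of $Z$.

For $F$, and hence for $F'$, we can write $\pi=g_1\dotsm g_n$, where the $g_i$ form a regular system of parameters of $\hat Z_\fq$. At the point $\fq$ we then have
\[
\eta=r\,(dg_1\wedge\dots\wedge dg_n)^{\otimes2},\qquad r\in K^\times.
\]
The element $r$ does not depend on the factorization. So $\nu=-\frac12\ord_t r$ has the same value for $F$ and $F'$.

We compute $\nu$ for a law of finite height $a$. Take $g_i=x_i-t$ for $i>1$, and absorb the other factors of $\pi$ into $g_1$. Modulo $\fQ$ we have $x_\alpha=\operatorname{ht}(\alpha)\cdot_Ft$. Therefore
\[
\nu=\sum_{\alpha\text{ not simple}}(\operatorname{ht}\alpha-1)_p^a-\sum_{\alpha>0}(\operatorname{ht}\alpha)_p^a
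=\sum_{m\ge1}(n_{m+1}+n_{m-1}-n_m)\,m_p^a,
\]
where $n_m$ is the number of positive roots of height $m$ and $n_0=0$. The sequence $n_1,n_2,\dots$ is nonincreasing, and its last nonzero term is $n_{h-1}=1$ \cite[\S3.20]{Hum90}. So the coefficients with $m\ge2$ are nonnegative. The coefficient with $m=p$ is positive in each of our cases:
\begin{itemize}
\item if $p\le h-2$, because $n_{p+1}>0$;
\item if $p=h$, because $n_{p-1}=1$ and $n_p=0$;
\item if $p=h-1$ in type $A$, because $n_{p-1}=2$ and $n_p=1$.
\end{itemize}
Thus $\nu$ is a strictly increasing function of $a$. This distinguishes the finite heights. It also shows that $\nu$ exceeds the value of the formula at $a=0$, which is $|\Phi^+|-n$.

Finally, let $F'=F_A$. For $z\in k^\times$, multiplying $t$ and all the $x_\lambda$ by $z$ gives an automorphism of $Z$ that preserves $\fq$. It multiplies $\eta$ by $z^{|\Phi|+2n}$ and $\pi$ by $z^{|\Phi|}$. Hence $r(zt)=z^{2n-|\Phi|}r(t)$ for all $z$, and $\nu=|\Phi^+|-n$. This differs from the value for $F$, a contradiction.
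\end{proof}

\begin{example}
Take the weight lattice of $\mathrm{SL}_m$ with $m\ge3$, so that $h=m$. By Theorems~\ref{thm:main} and~\ref{thm:abstract}, the completed affine Hecke algebra and the completed degenerate affine Hecke algebra are isomorphic over $k\ps t$ if and only if $p>m$.
\end{example}

\begin{rem}
In types $D$ and $E$ with $p=h-1$, we have $n_{p-1}=n_p=1$, and $\nu$ does not depend on the height. So this argument does not decide that case. By Theorem~\ref{thm:pairs}, an isomorphism between the algebras of two nonisomorphic laws would have to move the commutative subalgebra.
\end{rem}

\end{document}
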